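# The optimal constant in the vector-valued coboundary theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ber, Borst, Borst and Sukochev proved that every bounded mean-zero function $f$ with values in a $d$-dimensional normed space $V$ equals $g\circ T-g$, with $T$ ergodic and $\|g\|_\infty\le (S_V+\varepsilon)\|f\|_\infty$. Here $S_V$ is the Steinitz constant. We show that the optimal constant is governed by functions with $d+1$ values. Its maximum over $V$ is exactly $(d+1)/2$. It has order $\sqrt d$ for $\ell_p^d$ with $2\le p<\infty$, and is $O(\sqrt{d\log d})$ for $\ell_\infty^d$. For every norm we determine both it and $S_V$ up to a power of $\log d$. In particular, $S_{\ell_\infty^d}=O(\sqrt d\log^{3/2}d)$.

## 1. Known and new results

Let $V$ be a real normed space of dimension $d$, and let $B\subset V$ be an origin-symmetric convex body. We write $\mu$ for Lebesgue measure and $C,c$ for positive absolute constants.

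Let $S(B,V)$ be the least $R$ such that every finite zero-sum family in $B$ can be ordered with all partial sums of norm at most $R$. Define $S^{(n)}(B,V)$ in the same way for families with at most $n$ distinct vectors and arbitrary multiplicities. When $B$ is the unit ball of $V$ we write $S_V$, and similarly for other constants.

Given a measurable mean-zero $f:[0,1]\to B$, we seek an ergodic invertible measure-preserving map $T$, a function $g$, and a set $X$ of positive measure such that

$$f=g\circ T-g,\qquad \|g\|_\infty\le R,\qquad \sup_k\Big\|\sum_{j<k}f\circ T^j\Big\|_{L_\infty(X)}\le R. \tag{1}$$

### Previous results

After the scalar results [K84, AR, BBS], it was proved in [BBBS, Theorems 1.3, 1.4, 8.4] that (1) is solvable when $B$ is the unit ball and $R>S_V$. To my knowledge, the best previous bounds come from inserting the following estimates into that theorem.

* Grinberg and Sevastyanov [GS] proved $S_V\le d$. The refinement $d-1+1/d$ is stated in [B87].
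* OpenAI [O] proved $S_{\ell_2^d}\le C\sqrt d$ in September 2026. Comparing norms gives $Cd^{1-1/p}$ for $\ell_p^d$ with $p>2$, and $C\sqrt d$ for $S(B_2^d,\ell_\infty^d)$. For $\ell_\infty^d$ it gives only $O(d)$.

The rearrangement bounds of [B12, DJJ] depend on the number of vectors, so they do not bound $S_V$.

### New results

A *word* is a nonempty finite sequence $w=(w_1,\dots,w_N)$ of vectors. Let $s(w)$ be its sum, and put $r(w)=\max_k\|w_1+\dots+w_k\|$. Define $W(B,V)$ as the infimum of all $R$ such that

$$0\in\operatorname{conv}\{s(w):\ w\text{ a word with letters in }A,\ r(w)\le R,\ \|s(w)\|\le\eta\} \tag{2}$$

for every $\eta>0$ and every $A\subset B$ with $|A|\le d+1$ and $0\in\operatorname{conv}A$.

**Theorem 1.** If $R>W(B,V)$, then (1) is solvable for every mean-zero $f:[0,1]\to B$. If $R<W(B,V)$, it is unsolvable for some such $f$ with at most $d+1$ values. Moreover,
$$W(B,V)\le S^{(d+1)}(B,V)\le S(B,V).$$

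For $1\le q\le2$, call a norm *$(q,D)$-smooth* if
$$\tfrac12(\|x+y\|^q+\|x-y\|^q)\le\|x\|^q+D^q\|y\|^q\quad\text{for all }x,y.$$
For $2\le p<\infty$, the spaces $L_p$ and the Schatten $p$-classes are $(2,\sqrt{p-1})$-smooth [BCL].

**Theorem 2.**

(a) For every $V$ we have $\sqrt d/7\le W_V\le (d+1)/2$. The upper bound is attained by $\ell_1^d$.

(b) If $V$ is $(q,D)$-smooth, then $W_V\le D\,(7(d+1))^{1/q}$.

(c) For $d\ge3$ we have $W_{\ell_\infty^d}<7\sqrt{(d+1)\ln d}$.

Let $\lambda(B,V)$ be the infimum of $\mathbb E\|G\|$ over all inner products on $V$ whose unit ball contains $B$. Here $G$ is the standard Gaussian vector of the inner product.

**Theorem 3.** For all $B$ and $V$,
$$\frac{c\,\lambda(B,V)}{\log^{7/2}(2d)}\le W(B,V)\le S(B,V)\le C\log(2d)\,\lambda(B,V).$$

Since $\mathbb E\|G\|_\infty\le\sqrt{2\ln(2d)}$ in $\mathbb R^d$, Theorem 3 gives
$$S(B_2^d,\ell_\infty^d)\le C\log^{3/2}(2d),\qquad S_{\ell_\infty^d}\le C\sqrt d\,\log^{3/2}(2d).$$
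The second estimate is the conjectured order $\sqrt d$, up to the logarithmic factor. The resulting thresholds for $R$ in (1) are as follows.

| Setting | Previous upper bound | New upper bound | Lower bound |
|---|---|---|---|
| worst $d$-dimensional $V$ | $d-1+1/d$ | $(d+1)/2$ | $(d+1)/2$ |
| $\ell_p^d$, $2<p<\infty$ | $Cd^{1-1/p}$ | $\sqrt{7(p-1)(d+1)}$ | $\sqrt d/7$ |
| $\ell_\infty^d$, $d\ge3$ | $d-1+1/d$ | $7\sqrt{(d+1)\ln d}$ | $\sqrt d/7$ |
| $B=B_2^d$, $V=\ell_\infty^d$ | $C\sqrt d$ | $C\log^{3/2}(2d)$ | $1$ |

For example, any $d\ge3$ bounded mean-zero real functions $f_i$ are coboundaries for one ergodic $T$, with $\|g_i\|_\infty\le7\sqrt{(d+1)\ln d}\,\|f_i\|_\infty$. The factor in [BBBS, Theorem 8.6] is $d+\varepsilon$.

The optimality in Theorem 1 concerns the two bounds in (1) together. The lower bounds in Theorems 2 and 3 hold for $\|g\|_\infty$ alone, even for non-ergodic $T$. I do not remove the logarithmic gaps, and I do not decide whether $W_V=S_V$ always holds.

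### Results used

Besides standard measure theory and convexity, we use the theorem of [BBBS] quoted above and the following results.

**(T1)** [GS] $S_V\le d$. By subtracting the mean, it follows that vectors $x_1,\dots,x_n$ of norm at most $1$ in an $m$-dimensional space can be ordered so that
$$\Big\|\sum_{i\le\tau n}x_i-\tau\sum_{i\le n}x_i\Big\|\le2m+1\qquad(0\le\tau\le1).$$

**(T2)** [BBBS, Theorem 3.5] Take a rectangular array of vectors of norm at most $1$ in $V$. The entries of each row can be permuted so that, for every $k$, the sum of the first $k$ entries of each column is within $20d^2$ of the average of these sums over all columns.

**(T3)** [B98] If a convex body $K$ has standard Gaussian measure at least $1/2$, then any vectors of Euclidean norm at most $1/5$ have a signed sum in $K$. The body need not be symmetric.

**(T4)** [K94] An integrable convex function of a Gaussian vector is at most its mean with probability at least $1/2$.

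**(T5)** [DNTT] Put
$$\operatorname{vl}(B,V)=\sup\ \operatorname{vol}_k\Big\{a\in\mathbb R^k:\Big\|\sum a_iu_i\Big\|\le1\Big\}^{-1/k},$$
where the supremum is over all $k$ and all linearly independent $u_1,\dots,u_k\in B$. Then $\lambda\le C\log^{7/2}(2d)\operatorname{vl}$. This combines their two estimates $\operatorname{vb}\le C\log(2d)\operatorname{vl}$ and $\lambda\le C\log^{5/2}(2d)\operatorname{vb}$ for the vector balancing constant $\operatorname{vb}$. It is used only for the lower bound in Theorem 3.

## 2. Proof of Theorem 1

We use two standard facts. First-return maps preserve measure. Also, the mean of a bounded $V$-valued function lies in the convex hull of its values on any set of full measure.

### Existence

Write $W=W(B,V)$ and fix $\eta>0$.

*Step 1: levels.* Partition $[0,1]$, modulo a null set, into finitely many sets $P_i$ of positive measure on which $f$ is within $\eta$ of its mean $a_i\in B$. By merging sets, we may assume that the $a_i$ are distinct.

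The vector $(\mu(P_i))_i$ lies in the cone $\{p\ge0:\sum p_ia_i=0\}$, so it is a finite sum of vectors on extreme rays. If $p$ is such a vector, every linear relation supported on $\operatorname{supp}p$ is a multiple of $p$. In particular $|\operatorname{supp}p|\le d+1$.

Apply (2) to $\{a_i:p_i>0\}$ with $R=W+\eta$. A convex combination of the letter-count vectors of the resulting words is a nonzero relation, hence a positive multiple of $p$. Summing over $p$, we obtain finitely many words $w$ and weights $t_w>0$ with
$$r(w)\le W+\eta,\qquad\|s(w)\|\le\eta,\qquad\sum_wt_w\,\#\{k:w_k=a_i\}=\mu(P_i).$$
By Lyapunov's convexity theorem, we can partition each $P_i$ into sets $E_{w,k}$, one for each occurrence $w_k=a_i$, such that $\mu(E_{w,k})=t_w$ and $f$ has mean $w_k$ on $E_{w,k}$.

*Step 2: towers.* Fix a word $w$ of length $N$. On $E_{w,k}$, approximate $f-w_k$ uniformly within $\eta/N$ by a finitely valued conditional expectation $\rho_k$. It has mean zero and norm at most $\eta$.

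Form $N\times m$ arrays whose $k$th row consists of values of $\rho_k$, with frequencies tending to the law of $\rho_k$ as $m\to\infty$. Apply (T2), and take a limit point of the empirical laws of the columns. These laws live on a fixed finite set, and the row means tend to zero. We obtain a coupling of $\rho_1,\dots,\rho_N$ in which all partial sums have norm at most $20d^2\eta$.

Cut the sets $E_{w,k}$ according to this coupling, and identify corresponding pieces of equal measure. This defines measure-preserving bijections $T:E_{w,k}\to E_{w,k+1}$ for $k<N$, such that
$$\Big\|\sum_{j<k}f(T^jx)-(w_1+\dots+w_k)\Big\|\le21d^2\eta\qquad(x\in E_{w,1},\ k\le N).$$

*Step 3: closing the towers.* Let $X=\bigcup_wE_{w,1}$. For $x\in E_{w,1}$ put $h(x)=\sum_{j<N}f(T^jx)$, where $N$ is the length of $w$. Then $\int_Xh=\int f=0$ and $\|h\|_\infty\le22d^2\eta$.

By [BBBS] and (T1), we have $h=g_0\circ T_0-g_0$ for an ergodic automorphism $T_0$ of $X$, with $\|g_0\|_\infty\le22d^2(d+1)\eta$. For $x\in E_{w,1}$ and $0\le k<N$, set
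$$T(T^{N-1}x)=T_0x,\qquad g(T^kx)=g_0(x)+\sum_{j<k}f(T^jx).$$
Then $T$ is a Kakutani tower over $T_0$, so it is an ergodic automorphism, and $f=g\circ T-g$. We have $\|g\|_\infty\le W+O_d(\eta)$, and $\|g\|=O_d(\eta)$ on $X$. For small $\eta$ this gives (1).

### Optimality

Let $R<W$, so that (2) fails for some $A$ and $\eta$. Choose a mean-zero $f$ with values in $A$, and suppose that (1) holds. Take $Y\subset X$ of positive measure on which $g$ has oscillation at most $\eta$, and let $T_Y$ be the first-return map.

For almost every $y\in Y$, the values of $f$ along the orbit before its first return form a word $w$ with $r(w)\le R$ and $s(w)=g(T_Yy)-g(y)$. These sums have norm at most $\eta$ and mean zero over $Y$. Thus (2) holds, a contradiction.

### The inequality $W\le S^{(d+1)}$

Let $a_1,\dots,a_n\in B$ with $n\le d+1$, and suppose $\sum p_ia_i=0$ with $0<p_i\le1$. Consider the rotation by $p$ on $\mathbb R^n/\mathbb Z^n$ and the set $Y=[0,\delta)^n$, where $\delta<\min p_i$.

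The first return of $\theta\in Y$ is $\theta'=\theta+Np-m$ for some $N\ge1$ and positive integers $m_i$. The vector
$$s=\sum m_ia_i=\sum(\theta_i-\theta_i')a_i$$
lies in $n\delta B$ and has mean zero over $Y$.

The vectors $a_i-s/\sum_jm_j$ lie in $(1+n\delta)B$ and, with multiplicities $m_i$, sum to zero. Ordering them gives a word $w$ in the letters $a_i$ with $s(w)=s$ and
$$r(w)\le(1+n\delta)S^{(d+1)}(B,V)+\|s\|.$$
Taking $\delta$ small proves (2) for every $R>S^{(d+1)}(B,V)$. ∎

## 3. Families with few distinct vectors

**Lemma 4.** Let $x_0,\dots,x_N$ be an arithmetic progression in a convex set $K$. Let $v$ be a vector, and put $a_j=x_j-(j/N)v$. Suppose that for each $j$ at least one of $a_j$, $a_j+v$ lies in $K$. Then there is $k<N$ such that $a_j\in K$ for $j\le k$ and $a_j+v\in K$ for $j>k$.

*Proof.* We have $a_0=x_0\in K$ and $a_N+v=x_N\in K$. Take the largest $k<N$ with $a_k\in K$. Convexity handles $j\le k$, and the hypothesis handles $k<j<N$. ∎

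**Proposition 5.** Let $\|v_1\|,\dots,\|v_n\|\le1$, and let $\sum m_iv_i=0$ with positive integers $m_i$. The family with $m_i$ copies of $v_i$ can be ordered with partial sums of norm at most $n/2$. For a $(q,D)$-smooth norm, it can be ordered with partial sums of norm at most $D(7n)^{1/q}$.

*Proof.* The first bound uses the classical nearest-integer apportionment rule. Give the $k$th copy of $v_i$ the time $(k-\frac12)/m_i$, and sort by time, breaking ties arbitrarily. A prefix ending at time $\tau$ contains $N_i$ copies of $v_i$, where $|N_i-\tau m_i|\le\frac12$. Its sum is $\sum(N_i-\tau m_i)v_i$, which has norm at most $n/2$.

For the second bound, put $K_t=\{x:\|x\|^q\le tD^q\}$. By smoothness, if $x\in K_t$, then one of $x\pm v$ lies in $K_{t+\|v\|^q}$. By convexity,

$$x\in K_t,\ \|v\|\le1,\ \theta\in[0,1]\ \Longrightarrow\ x-\theta v\in K_{t+1}\ \text{ or }\ x+(1-\theta)v\in K_{t+1}. \tag{3}$$

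Let $\pi(z)=\sum z_iv_i$, and let $L_i$ be the power of two with $L_i\le m_i<2L_i$. We maintain a coordinatewise increasing chain
$$0=z^0\le z^1\le\dots\le z^L=m$$
in $\mathbb R^n$, where $L$ is a power of two. Each coordinate $i$ has one of two labels:

* *waiting*, in which case $L\le L_i$ and $z_i^j=jm_i/L$ for all $j$;
* *rounded*, in which case all $z_i^j$ are integers.

The *load* of an edge $(z^{j-1},z^j)$ is its total increment in the rounded coordinates. We also maintain an integer $\ell$ bounding all loads, and a number $t$ with all $\pi(z^j)\in K_t$. Initially $L=1$, all coordinates are waiting, and $\ell=t=0$. Repeatedly apply the first applicable rule below.

*Rule 1: some waiting coordinate has $L_i=L$.* Round every $z_i^j$ to its floor or ceiling, using (3). The old increments lie in $[1,2)$, so the new ones lie in $\{0,1,2,3\}$. Increase $t$ by $1$ and $\ell$ by $3$.

*Rule 2: $\ell\ge2$.* Bisect every edge, interpolating the waiting coordinates linearly. Pair up the unit steps that form its load, leaving at most one unpaired. Put one step of each pair in each half, and the unpaired step in either half.

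The image of the new vertex is the midpoint of the images of the old endpoints, plus a term $\pm(v_i-v_{i'})/2$ for each pair and possibly one term $\pm v_i/2$. The midpoint lies in $K_t$. Choose the signs successively by smoothness. This increases $t$ by at most $\lfloor\ell/2\rfloor+\frac12\le\frac32\lfloor\ell/2\rfloor$. Decrease $\ell$ by $\lfloor\ell/2\rfloor$.

*Rule 3: some coordinate is waiting.* Now $\ell\le1$. Subdivide each edge into $N=\min L_i/L$ parts, the minimum being over waiting coordinates. Interpolate these coordinates linearly.

Suppose an edge carries a unit step in coordinate $i$. Apply Lemma 4 to the $N+1$ equally spaced points of its image, with $v=v_i$ and $K=K_{t+1}$. The hypothesis holds by (3). Place the step between subdivision points $k$ and $k+1$. Increase $t$ by $1$. This cost does not depend on $N$.

Rule 1 is applied $n$ times. Rule 3 is always followed by Rule 1. Rule 2 decreases $\ell$ by at most $3n$ in total. Hence the process stops, with $t\le2n+\frac92n\le7n$. All coordinates are then rounded and all loads are at most $1$, so the chain is the required ordering. ∎

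Theorem 1 and Proposition 5 give the upper bounds in Theorem 2(a) and (b). For (c), apply Proposition 5 in $\ell_p^d$ with $p=2\ln d$. Since $\|x\|_\infty\le\|x\|_p\le\sqrt e\,\|x\|_\infty$, we obtain $W_{\ell_\infty^d}\le\sqrt{14e(d+1)\ln d}$.

## 4. The upper bound in Theorem 3

Let $|\cdot|$ be the Euclidean norm on $\mathbb R^d$, and normalize $\mathbb E\|G\|=1$. Jensen's inequality gives $\|x\|\le2|x|$. Let $(v_i)$ be a finite zero-sum family with $|v_i|\le1$. We must order it with partial sums of norm $O(\log 2d)$.

We assign the vectors to shorter and shorter time intervals. Let $H=\sum v_iv_i^{\mathsf T}$. At time scale $1/L$, errors in directions where $H/L$ is very large can be cancelled later. Directions where $H/L$ is very small matter for only a few vectors. Each direction lies between these regimes for only $O(\log 2d)$ halvings.

Localization to spectral scales also appears, in a different form, in [O]. The use of linear dependencies goes back to [GS, BG].

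### 4.1 A rounding lemma

Put $\|x\|'=\|x\|+|x|/\sqrt d$, so that $\mathbb E\|G\|'\le2$. For a subspace $U$ with orthogonal projection $P_U$, define
$$C_U=\{y\in U^\perp:\ \mathbb E\|y+10P_UG\|'\le20\}.$$
These sets are convex and contain $0$. By Jensen's inequality, $C_U\subset C_{U'}$ when $U'\subset U$. In particular, $\|y\|'\le20$ on every $C_U$.

**Lemma 6.** Let $U'\subset U$, $\Pi=P_U-P_{U'}$ and $y\in C_U$. Take finitely many vectors $w_i$ with $|w_i|\le2$, $d\times d$ matrices $A_i$, and numbers $s_i\in[0,1]$. Then there are $\sigma_i\in\{0,1\}$ such that
$$(w,A):=\sum(\sigma_i-s_i)(w_i,A_i)$$
is a combination of at most $2d^2$ of the pairs $(w_i,A_i)$, with coefficients in $[-1,1]$, and $y+\Pi w\in C_{U'}$.

*Proof.* Replace $s$ by a vertex of the polytope of all $s'$ in the unit cube with $\sum s_i'(w_i,A_i)=\sum s_i(w_i,A_i)$. At most $d+d^2\le2d^2$ coordinates are now fractional, and we change only these.

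We may assume $\Pi\ne0$. On the range of $\Pi$, the convex function
$$F(x)=\mathbb E\|y+10x+10P_{U'}G\|'$$
has Gaussian mean at most $20$. The compact convex set $K=\{F\le20\}$ contains $0$, and has Gaussian measure at least $1/2$ by (T4). By (T3), every subfamily of $(\Pi w_i/10)$ has a signed sum in $K$.

If $s$ is dyadic, remove its binary digits from last to first, as in [LSV]. At digit $k$, add $\pm2^{-k}$ to each coordinate that is an odd multiple of $2^{-k}$, using the signs just found. Then $\Pi w/10\in\sum_{k\ge1}2^{-k}K\subset K$, as required. General $s$ follows by approximation, because $K$ is closed and there are finitely many $\sigma$. ∎

### 4.2 Schedules and invariants

For a power of two $L$, *grid $L$* divides $[0,1]$ into $L$ equal cells. A function is *$L$-linear* if it is continuous, is affine on each cell, and vanishes at $0$ and $1$.

A *schedule* assigns a dyadic interval $J_i$ to each index. Its *path* is
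$$x(t)=\sum_i\frac{\mu(J_i\cap[0,t])}{\mu(J_i)}\,v_i.$$
A set of indices *lies on grid $L$* if all its intervals are cells of that grid. Its *load* is the largest number of its indices assigned to one cell.

We modify the schedule by a sequence of operations, maintaining a decomposition
$$x=\sum_\nu y_\nu+u+e.$$
Each $y_\nu$ is called a *register* and takes values in some $C_U$. The function $u$ is the *debt*, to be cancelled later, and $e$ is a small error. Initially every $J_i$ is $[0,1]$, and all these functions vanish.

Let $Q$ be the least power of two with $Q\ge C_0d^2$. We will use $O(\log Q)$ registers and $O(d\log Q)$ operations, with absolute implied constants. Fix the absolute constant $C_0\ge100$ so that there are at most $Q$ operations and at most $Q/(20\sqrt d)$ registers. Put
$$M=Q^{16},\qquad\delta=Q^{-2}.$$
For $b\ge-1$, let $U_b$ be the span of the eigenvectors of $H$ with eigenvalue at least $M^b$.

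At *stage $b\ge0$* we require the following.

1. The set $\{i:\operatorname{dist}(v_i,U_{b-1})\le\delta\}$, called the *bulk*, lies on grid $M^b$.
2. The other indices form *groups*. These have distinct integer *heights* $h\ge0$ with $2^h\le3d$. Each group lies on a grid at most $M^b$ and has load at most $1$.
3. The debt and the registers are $M^b$-linear, and $u$ takes values in $U_{b+1}$.

Stage $0$ holds initially, with no groups, because $\operatorname{dist}(v_i,U_{-1})^2\le d/M\le\delta^2$.

Suppose the current bulk lies on grid $L$. For a cell $I$, let $v(I)$ and $H_I$ be the sums of $v_i$ and of $v_iv_i^{\mathsf T}$ over the bulk indices in $I$. After $k$ operations we maintain

$$|u|\le kQ,\qquad|e|\le k/Q, \tag{4}$$

$$(1-\delta)^k\frac HL-kQ^7\,\mathrm{Id}\ \preceq\ H_I\ \preceq\ (1+\delta)^k\Big(\frac HL+kQ\,\mathrm{Id}\Big). \tag{5}$$

Since $k\le Q$, these imply $|x|\le2Q^2$ and

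$$\frac H{2L}-Q^8\,\mathrm{Id}\ \preceq\ H_I\ \preceq\ 2\Big(\frac HL+Q^2\,\mathrm{Id}\Big). \tag{6}$$

### 4.3 Three operations

Each operation below acts on a set of indices lying on some grid $L$. It uses one register $y$ and a *window* of subspaces $U\supset U'$. The prerequisites are:

> $y$ is $L$-linear with values in $C_U$, and the vectors acted on are within distance $\delta$ of $U$.

The operation produces a piecewise linear rounding error $w$. We *book* it by adding $\Pi w$ to $y$, $P_{U'}w$ to $u$, and $P_{U^\perp}w$ to $e$.

We always arrange $y+\Pi w\in C_{U'}$ at the points of the resulting grid. By convexity this then holds everywhere. We will also have $|w|\le4d^2$ and $|P_{U^\perp}w|\le4d^2\delta$, so booking preserves (4).

**Bisection.** Send each index to one half of its cell. Let $\sigma_i=1$ mean the left half. The path changes by a $2L$-linear function that vanishes at the old grid points and equals $\sum(\sigma_i-\frac12)v_i$ at the midpoint of a cell. In each cell choose $\sigma$ by Lemma 6, with $s_i=\frac12$ and the value of $y$ at the midpoint. Book the change.

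For the bulk, take $A_i=v_iv_i^{\mathsf T}$. Each new matrix is then within $2d^2$ of $H_I/2$ in operator norm, so (5) persists.

For a set outside the bulk, first pair up its indices in each cell, leaving at most one unpaired. Send the two members of each pair to opposite halves. A pair is then one variable in Lemma 6, with vector $v_i-v_{i'}$. A load $\ell$ becomes at most $\lceil\ell/2\rceil$.

**Placement.** This moves a set of load at most $1$ from grid $L$ to any finer grid $NL$. Suppose the vector $v$ of a cell is placed between subdivision points $k$ and $k+1$. At subdivision point $j$, the path changes by $(\mathbf 1_{j>k}-j/N)v$.

The values of $y$ at these points form an arithmetic progression in $C_U$. Lemma 6, applied to one vector, verifies the hypothesis of Lemma 4 for $\Pi v$ and $C_{U'}$. Choose $k$ by Lemma 4 in each cell, and book the change.

**Payment.** This acts on the bulk at the start of the step from stage $b$, so $L=M^b$. It treats all interior grid points of one parity. Their pairs of adjacent cells are disjoint.

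Let $t$ be such a point, with cells $I^-$ on its left and $I^+$ on its right. We have $u(t)\in U_{b+1}$ and $|u(t)|\le Q^2$. By (6), for every $\xi$,
$$|\langle u(t),\xi\rangle|\le Q^2M^{-1/2}\langle L^{-1}H\xi,\xi\rangle^{1/2}\le2Q^{-6}\langle H_{I^+}\xi,\xi\rangle^{1/2}+2\delta|\xi|.$$
The right side is the support function of the sum of an ellipsoid and a ball. Hence there are coefficients $a_i$, for the bulk indices in $I^+$, with
$$\Big(\sum a_i^2\Big)^{1/2}\le2Q^{-6},\qquad\Big|u(t)+\sum a_iv_i\Big|\le2\delta.$$

Put $\theta=Q^{-4}$ and define
$$(s_i,w_i,A_i)=\begin{cases}(\theta+a_i,\ v_i,\ v_iv_i^{\mathsf T})&\text{for bulk indices in }I^+,\\(\theta,\ -v_i,\ -v_iv_i^{\mathsf T})&\text{for bulk indices in }I^-.\end{cases}$$
Then $0\le s_i\le2\theta\le\delta$.

Each group contributes a vector of length at most $1$ to the increment of $x$ over a cell. Since $|x|\le2Q^2$, we get $|v(I^\pm)|\le5Q^2$. Therefore $\sum s_iw_i=-u(t)+e'$, where $|e'|\le12\delta$.

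Choose $\sigma$ by Lemma 6 at $y(t)$, and move each index with $\sigma_i=1$ to the other cell. The path changes by the hat function at $t$ times
$$\sum\sigma_iw_i=-u(t)+e'+w.$$
The first term cancels the debt at $t$. Add the second to $e$, and book the third. The new debt at $t$ lies in $U'$, and (4) persists.

The new matrices satisfy
$$(1-\delta)H_{I^\pm}-2d^2\,\mathrm{Id}\ \preceq\ H^{\rm new}_{I^\pm}\ \preceq\ H_{I^\pm}+\delta H_{I^\mp}+2d^2\,\mathrm{Id},$$
so (5) persists.

### 4.4 Passing between stages

Call $b\ge0$ *busy* if $U_{b-1}\ne U_{b+2}$, and *quiet* otherwise. Each eigenvalue makes at most three values of $b$ busy, so there are at most $3d$ busy values. Fix a final stage $b_*$ with $U_{b_*-1}=\{0\}$.

**A quiet run.** Let $b,\dots,b'-1$ be a maximal run of quiet values below $b_*$. Then $U_{b-1}=\dots=U_{b'+1}=:U$. We pass to stage $b'$ in one operation, using no register.

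In each cell, apply (T1) to the triples
$$(v_i,\ \delta^{-1}P_{U^\perp}v_i,\ v_iv_i^{\mathsf T})$$
of its bulk indices. Use the maximum of the two Euclidean norms and the operator norm. The dimension is at most $3d^2$, so the error in (T1) is at most $7d^2$.

Put $N=M^{b'-b}$. Cut the ordering at the proportions $j/N$, and assign the successive parts, possibly empty, to the $N$ subcells. The path changes by an $M^{b'}$-linear function $w$ with $|w|\le7d^2$ and $|P_{U^\perp}w|\le7d^2\delta$. Add $P_Uw$ to $u$ and the rest to $e$. Each new matrix is within $14d^2$ of $H_I/N$. Thus (4), (5) and the requirements of stage $b'$ hold.

**A busy value $b$.** Perform the following steps in order. The window is $U_{b-1}\supset U_{b+2}$, except in step (iv).

(i) Apply payment at the odd grid points, then at the even ones. The debt now takes values in $U_{b+2}$.

(ii) Remove from the bulk all indices with $\operatorname{dist}(v_i,U_b)>\delta$. By (6), their number in a cell is at most
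$$\delta^{-2}\operatorname{tr}(P_{U_b^\perp}H_I)\le2d(1+Q^2)Q^4\le Q^7.$$
Count the removal as one operation. It preserves (5).

(iii) Bisect the removed set $7\log_2Q$ times. It becomes a group of height $0$, possibly empty, with load at most $1$ on grid $Q^7M^b$.

(iv) While two groups have the same height $h$, merge them as follows. The newer one lies on grid $2^hQ^7M^b$. Move the older one to that grid by placement, then bisect their union once. The result is a group of height $h+1$ and load at most $1$, on grid $2^{h+1}Q^7M^b$.

For both operations use the window $U_{a-1}\supset U_{b+2}$, where $a$ is the earliest busy value represented in the two groups. All their vectors are within $\delta$ of $U_{a-1}$.

(v) Bisect the bulk $16\log_2Q$ times, bringing it to grid $M^{b+1}$.

As in a binary counter, a group of height $h$ represents $2^h$ consecutive busy values. Hence $2^h\le3d\le Q$, and every grid used above is at most $M^{b+1}$. All new debt lies in $U_{b+2}$. Thus stage $b+1$ is reached.

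**Allocation of registers.** It remains to meet the prerequisites on $y$. The operations of a busy step have $O(\log Q)$ possible roles:

* two payments;
* the $23\log_2Q$ bisections in (iii) and (v);
* one placement and one bisection for each height in (iv).

Give each role three registers, used in rotation. A use of a role concerns a block of consecutive busy values. In (iv) this is the block represented by the merged group, and otherwise it is $\{b\}$. Successive uses of one role concern disjoint successive blocks.

So if a register was last used for a block ending at $b''$, its next block starts at some $a\ge b''+3$. Its values lie in $C_{U_{b''+2}}\subset C_{U_{a-1}}$. It is $M^{b''+1}$-linear, and the set now acted on lies on a grid at least $M^a$. The prerequisites therefore hold. They are trivial for a register not yet used.

This gives $O(\log Q)$ registers and $O(d\log Q)$ operations, as claimed.

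### 4.5 The ordering

At stage $b_*$ the debt vanishes. Each register has norm at most $20$, and $\|e\|\le2$. Hence $\|x(t)\|=O(\log Q)$ for all $t$.

The bulk vectors now satisfy $|v_i|\le\delta$. Order those in each cell by (T1). If there are $n$ of them, give the $k$th the time at proportion $k/n$ of the cell. Give every other index a time inside its interval, keeping all times distinct.

Compare $x(t)$ with the sum of the vectors whose time is at most $t$. In Euclidean norm, the bulk contributes at most $(2d+1)\delta$ to the difference. Each of the $O(\log 2d)$ groups contributes at most $1$. Ordering by time therefore gives partial sums of norm $O(\log Q)=O(\log 2d)$. ∎

## 5. Lower bounds

We adapt the examples of [GS] and the volume argument of [B93].

Take linearly independent $u_1,\dots,u_k\in B$. Choose $\alpha_i>0$ with $\sum\alpha_i\le1$ and with $1,\alpha_1,\dots,\alpha_k$ rationally independent. Put $u_0=-\sum\alpha_iu_i\in B$. Let $f$ take the values $u_0,u_1,\dots,u_k$ on sets with measures proportional to $1,\alpha_1,\dots,\alpha_k$. Then $f$ has mean zero.

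Suppose $f=g\circ T-g$ and $\|g\|_\infty\le R$, where $T$ is any measure-preserving map. For almost every $x$, the sequence $g(T^jx)$ is an infinite walk in the ball of radius $R$, with steps in $\{u_0,\dots,u_k\}$. Being bounded, it uses $u_0$ infinitely often.

Let $\Lambda=\sum_{i\ge1}\mathbb Zu_i$. Modulo $\Lambda$, the midpoints of successive $u_0$-steps differ by $u_0$. By Kronecker's theorem, these midpoints are dense in $(g(x)+\operatorname{span}\{u_i\})/\Lambda$.

**The lower bound in Theorem 3.** By this density, the compact set
$$\Big\{a\in\mathbb R^k:\Big\|g(x)+\sum a_iu_i\Big\|\le R\Big\}$$
maps onto $\mathbb R^k/\mathbb Z^k$. So it has volume at least $1$. By Brunn's theorem, the parallel central section of the ball is at least as large. Hence
$$R^k\operatorname{vol}_k\Big\{a:\Big\|\sum a_iu_i\Big\|\le1\Big\}\ge1.$$
Theorem 1 now gives $W(B,V)\ge\operatorname{vl}(B,V)$, and (T5) completes the proof of Theorem 3.

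**The bound $W_V\ge\sqrt d/7$.** We use the Dvoretzky–Rogers argument. Choose coordinates in which $B_2^d$ is the ellipsoid of least volume containing the unit ball of $V$. John's theorem gives points $z_j$ with $\|z_j\|=|z_j|=1$ and weights $c_j>0$ with $\sum c_jz_jz_j^{\mathsf T}=\mathrm{Id}$.

Taking traces shows that every $k$-dimensional subspace has squared distance at least $(d-k)/d$ from some $z_j$. We can therefore choose $u_1,\dots,u_d$ among the $z_j$ with
$$|\det(u_1,\dots,u_d)|\ge(d!/d^d)^{1/2}\ge e^{-d/2}.$$
Since $\operatorname{vol}B_2^d\le(2\pi e/d)^{d/2}$, the volume bound gives $W_V\ge\sqrt d/(e\sqrt{2\pi})\ge\sqrt d/7$.

**The exact value for $\ell_1^d$.** Take $V=\ell_p^d$ and $u_i=e_i$. Some $u_0$-steps have midpoints arbitrarily close to $(\frac12,\dots,\frac12)+\mathbb Z^d$. Up to an arbitrarily small error, one endpoint of such a step has first coordinate of modulus at least $(1+\alpha_1)/2$. Its other coordinates have modulus at least $(1-\alpha_i)/2$. Letting $\alpha\to(1,0,\dots,0)$ gives
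$$W_{\ell_p^d}\ge\big\|(1,\tfrac12,\dots,\tfrac12)\big\|_p.$$
For $p=1$ this equals $(d+1)/2$, which completes the proof of Theorem 2. ∎

For $p=d=2$, the last argument also shows that the constant $\sqrt5/2$ for complex-valued functions in [BBBS, Theorem 1.5] cannot be lowered.
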